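\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,mathrsfs}
\usepackage{enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\pro}{\mathbb{P}^1}
\newcommand{\dee}{\mathbb{D}}
\newcommand{\gen}{\mathscr{G}}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\CV}{\mathsf{CV}}
\newcommand{\di}{\mathsf{diam}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Sharp equidistribution rates for rational semigroups]{Sharp equidistribution rates for the repelling \\
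fixed points of a rational semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bharali and Sridharan proved that the repelling fixed points of the words of length $n$ in a finitely
generated rational semigroup equidistribute towards the equilibrium measure of the associated
correspondence. We find the speed of this convergence, with no further hypothesis. If the generators
have degrees $d_1,\dots,d_N$, with sum $D>N$, then the error is $O(n(N/D)^n)$ on $\smoo^2$ test functions and
$O\big((\sum_j d_j^{1-\alpha/2}/D)^n\big)$ on $\smoo^\alpha$ test functions, $0<\alpha<2$. Neither bound
can be improved in general. For a single map of degree $d$ the rates are $nd^{-n}$ and $d^{-n\alpha/2}$,
which improve on those of Gauthier--Vigny and of Okuyama. The main tool is a bound on the discrepancy of the
fixed points of a rational map that depends only on the number of its critical values.
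\end{abstract}
\maketitle

\section{Introduction and Statement of Results}\label{S:intro}

Finitely many rational maps can be regarded as a single multivalued map of $\pro$, that is, as a holomorphic
correspondence. The iterates of this correspondence run through the semigroup that the maps generate. This point of view
was developed by Bharali and Sridharan \cite{BS}, and we begin by recalling their setting.

\begin{definition}\label{D:words}
Let $S$ be the semigroup generated, under composition, by a set $\gen=\{g_1,\dots,g_N\}$ of non-constant
rational maps. The \emph{correspondence associated to $(S,\gen)$} is the $1$-chain
$\varGamma_\gen:=\sum_j\mathsf{graph}(g_j)$ in $\pro\times\pro$. A \emph{word of length $n$} is a tuple
$(j_1,\dots,j_n)\in\{1,\dots,N\}^n$ together with the map $w=g_{j_n}\circ\dots\circ g_{j_1}$. A sum
over $|w|=n$ has $N^n$ terms, even if different tuples give the same map.
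\end{definition}

Write $d_j:=\deg(g_j)$ and $D:=\sum_j d_j$. Let $\omega$ be the Fubini--Study form of mass $1$. Suppose that
$d_j\geq 2$ for at least one $j$. A theorem of Dinh and Sibony \cite[Th\'eor\`eme~5.1]{DS06}, applied to
$\varGamma_\gen$, says that the probability measures
\begin{equation}\label{E:nu}
 \nu_n\,:=\,D^{-n}\sum\nolimits_{|w|=n}w^*\omega
\end{equation}
have a weak$^*$ limit $\mu_\gen$, called the \emph{equilibrium measure}. When every $d_j$ is at least $2$, this measure
was constructed earlier by Boyd \cite{Boyd}.

For a rational map $f$, let $\Rep(f)$ be the sum of the Dirac masses at its repelling fixed points. Put
\[
 \mu_n\,:=\,D^{-n}\sum\nolimits_{|w|=n}\Rep(w).
\]
The following extends a theorem of Lyubich \cite{Lyu} on the iterates of one map.

\begin{result}[Bharali--Sridharan, {\cite[Theorem~1.4]{BS}}]\label{R:BS}
If $d_j\geq 2$ for at least one $j$, then $\mu_n\to\mu_\gen$ in the weak$^*$ topology.
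\end{result}

This result gives no estimate for any particular $n$, which leads to the problem studied here.
\smallskip

\noindent\textbf{Question.} How fast does $\mu_n$ converge to $\mu_\gen$?
\smallskip

The answer depends on the smoothness of the test function. For $0<\alpha\leq 1$, let $\smoo^\alpha$ be the space of
$\alpha$-H\"older functions on $\pro$; thus $\smoo^1$ will stand for the Lipschitz functions. For $1<\alpha<2$, let
$\smoo^\alpha:=\smoo^{1,\alpha-1}$, and let $\smoo^2$ have its usual meaning. For a finite signed measure $\sigma$
and $0<\alpha\leq 2$, write
\[
 \|\sigma\|_{-\alpha}\,:=\,\sup\big\{|\langle\sigma,\varphi\rangle| : \|\varphi\|_{\smoo^\alpha}\leq 1\big\},
 \qquad D_\alpha\,:=\,\sum\nolimits_{1\leq j\leq N}d_j^{\,1-\alpha/2}.
\]

\begin{theorem}\label{T:main}
Let $S$ be a rational semigroup generated by $\gen=\{g_1,\dots,g_N\}$, where $\deg(g_j)\geq 2$ for at least
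one $j$.
\begin{itemize}[leftmargin=20pt]
 \item[$a)$] There is a constant $C=C(\gen)$ such that, for every $n\geq 1$,
 \[
  \|\mu_n-\mu_\gen\|_{-2}\,\leq\,C\,n\,(N/D)^n.
 \]
 \item[$b)$] For each $\alpha\in(0,2)$, there is a constant $C=C(\gen,\alpha)$ such that, for every $n\geq 1$,
 \[
  \|\mu_n-\mu_\gen\|_{-\alpha}\,\leq\,C\,(D_\alpha/D)^n.
 \]
\end{itemize}
Both estimates are sharp in the following sense. Given $N\geq 1$ and positive numbers $\delta_n\to 0$, there exist a set $\gen$
of $N$ polynomials, each of degree at least $2$, and a function $\varphi\in\smoo^\infty(\pro)$ such that
\begin{equation}\label{E:sharp}
 \limsup_{n\to\infty}\frac{|\langle\mu_n-\mu_\gen,\varphi\rangle|}{\delta_n\,n\,(N/D)^n}\,=\,\infty.
\end{equation}
If $\gen$ consists of one Latt\`es map and $0<\alpha<2$, then $\|\mu_n-\mu_\gen\|_{-\alpha}\geq c\,(D_\alpha/D)^n$
for some $c>0$ and all $n$.
\end{theorem}

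\begin{remark}
The hypothesis is that of Result~\ref{R:BS}. In particular, M\"obius generators, relations among the generators,
and critical points in the Julia set are all allowed. The proof does not use that the $g_j$ are distinct, so it also covers
\cite[Theorem~4.5]{BS}. It was asked in \cite{BS} what proportion of the repelling fixed points lies in a
given Borel set $E$. If $E^\delta$ is the $\delta$-neighbourhood of $E$, $0<\delta<1$, then part~$(a)$ applied to a
cut-off function gives
\[
 \mu_n(E)\,\leq\,\mu_\gen(E^\delta)+C\delta^{-2}n(N/D)^n,
\]
and the same inequality with the two measures interchanged.
\end{remark}

We know of no earlier rate of convergence for general rational semigroups. Much more is known when $\gen$ consists of one map $f$ of
degree $d\geq 2$. The relevant results are these:
\begin{itemize}[leftmargin=20pt]
 \item Favre and Rivera-Letelier \cite{FRL} obtained the rate $(nd^{-n})^{1/2}$ on Lipschitz functions when $f$ is defined
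 over a number field. De Th\'elin, Dinh and Kaufmann \cite{DDK} obtained a non-explicit exponential rate for all
 endomorphisms of $\mathbb{P}^k$ of degree at least $2$.
 \item Gauthier and Vigny \cite{GV} obtained, by arithmetic methods, the rate $(nd^{-n})^{\alpha/2}$ for every $f$ and
 $0<\alpha\leq 1$. They point out that the optimal rate for $\alpha=1$ would be $d^{-n/2}$.
 \item Okuyama \cite{Oku} obtained the rate $(\eta/d)^n$ on $\smoo^2$, for any $\eta>1$, assuming a version of
 Hypothesis~H of \cite{PRS}. Przytycki \cite{Prz} has verified this hypothesis for unicritical polynomials.
\end{itemize}
For every $f$, Theorem~\ref{T:main} gives the rate $d^{-n\alpha/2}$ when $\alpha<2$ and the rate $nd^{-n}$ when
$\alpha=2$. The first includes the optimal rate $d^{-n/2}$ just mentioned. (Points of exact period $n$ are counted in
\cite{GV}. This changes $O(d^{n/2})$ points, which does not affect our bound for $\alpha\leq 1$.) The second improves
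Okuyama's rate and needs no Hypothesis~H. It equals the rate found for iterated \emph{preimages} by Hao--Ji \cite{HJ} and
Okuyama \cite{Oku}.
\smallskip

A word of length $n$ can have exponentially large degree, but it has only $O(n)$ critical values. Our second theorem turns this
observation into an estimate. For a rational map $f$, let $\CV(f)$ be the \emph{set} of its critical values. If $f\neq\id$, let
$\Fix(f)$ be the sum of the Dirac masses at its $\deg(f)+1$ fixed points, counted with multiplicity.

\begin{theorem}\label{T:uniform}
There is an absolute constant $C$ such that, if $f$ is a rational map of degree at least $2$ with $q$ distinct critical
values, then
\[
 \|\Fix(f)-f^*\omega\|_{-2}\,\leq\,Cq \qquad\text{and}\qquad \|\Rep(f)-f^*\omega\|_{-2}\,\leq\,Cq.
\]
\end{theorem}

\begin{remark}
These bounds do not involve the degree of $f$. The linear dependence on $q$ is the correct one. Indeed, for $f(z)=z+z^d$ we have
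$q=d$, $\Fix(f)=d\delta_0+\delta_\infty$ and $\Rep(f)=0$, whereas $d^{-1}f^*\omega$ tends to the uniform measure on $\partial\dee$ as $d\to\infty$.
\end{remark}

Several ingredients of our proofs come from earlier work. We use the logarithm of the distance from $f(z)$ to $z$ as a
potential, and estimate it separately on the components of a sublevel set. This follows Drasin--Okuyama \cite{DO} and
Okuyama \cite{Oku}. That singular values constrain fixed points is also a theme of transcendental function theory; see
Langley--Zheng \cite{LZ}. Lemma~\ref{L:fatou} is Fatou's perturbation argument. Lemma~\ref{L:count} is a
quantitative form of the inverse-branch construction of Lyubich \cite{Lyu} and Briend--Duval \cite{BD}, on which \cite{BS}
also relies.

There are two new steps. The first, in Section~\ref{S:uniform}, deals with the regions where $f$ is very close to the
identity. Fixed points can cluster in such regions, and we control them by showing that the total flux of the potential out of these regions is $O(q)$. The
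second, in Section~\ref{S:main}, is a decomposition of the potential by levels, which avoids any polynomial loss when $\alpha<2$.

\section{Technical Preliminaries}\label{S:prelims}

This section fixes our conventions and records two standard estimates. We write $\Delta(a;r)$ for an open Euclidean disc. We
write $B(a;r)$ for an open disc in the chordal metric
\[
 [z,y]\,:=\,\frac{|z-y|}{\sqrt{1+|z|^2}\sqrt{1+|y|^2}},
\]
so that $\omega(B(a;r))=r^2$ for $r\leq 1$. A \emph{rotation} is a M\"obius isometry of this metric, and we choose the
$\smoo^\alpha$-norms to be invariant under rotations. The space $L^1$ is taken with respect to $\omega$. The total variation of a
signed measure $\sigma$ is $\|\sigma\|$. The value of the constant $C$ may change from line to line.

\subsection{Potentials and interpolation}\label{SS:pot}
We normalise $dd^c$ so that $dd^c\log|z|=\delta_0$ on $\cplx$. For a rational map $f$ of degree at least $2$, put
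\begin{equation}\label{E:PL}
 u_f(z)\,:=\,\log\,[f(z),z]\,\leq\,0, \qquad \sigma_f\,:=\,dd^cu_f\,=\,\Fix(f)-f^*\omega-\omega.
\end{equation}
The last equality is the Poincar\'e--Lelong formula. Likewise,
$dd^c\log\,[f(\cdot),y]=f^*\delta_y-f^*\omega$ for $y\in\pro$.

We shall often use two simple facts about a function $v\in L^1$ for which $dd^cv$ is a measure. First,
$\|dd^cv\|_{-2}\leq C\|v\|_{L^1}$. Second, $dd^cv$ has total mass zero. Hence, if $dd^cv\leq\nu$ or
$dd^cv\geq-\nu$ for a positive measure $\nu$, then $\|dd^cv\|\leq 2\|\nu\|$.

The following interpolation inequality is a common tool in this subject; see, for instance, \cite{DS10}.

\begin{lemma}\label{L:interp}
For $0<\alpha\leq 2$ and every finite signed measure $\sigma$ on $\pro$,
\[
 \|\sigma\|_{-\alpha}\,\leq\,C(\alpha)\,\|\sigma\|^{1-\alpha/2}\,\|\sigma\|_{-2}^{\alpha/2}.
\]
\end{lemma}
\begin{proof}
Let $\sigma\neq0$, $\|\varphi\|_{\smoo^\alpha}\leq 1$ and $0<t\leq 1$. Using a partition of unity and convolution with a radial kernel at a scale comparable to
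$t$, we obtain $\varphi_t$ with $\|\varphi-\varphi_t\|_\infty\leq Ct^\alpha$ and
$\|\varphi_t\|_{\smoo^2}\leq Ct^{\alpha-2}$. So
$|\langle\sigma,\varphi\rangle|\leq Ct^\alpha\|\sigma\|+Ct^{\alpha-2}\|\sigma\|_{-2}$. Take
$t^2=\|\sigma\|_{-2}/\|\sigma\|$.
\end{proof}

\subsection{The equilibrium measure}\label{SS:equil}
Let $\gen$ be as in Theorem~\ref{T:main}. Since $g_j^*\omega$ is a smooth form of mass $d_j$, there is a smooth function $\psi_j$ with
\begin{equation}\label{E:psi}
 g_j^*\omega\,=\,d_j\,\omega+dd^c\psi_j.
\end{equation}

\begin{proposition}\label{P:nu}
For $0<\alpha\leq 2$, the measures in \eqref{E:nu} satisfy
$\|\nu_n-\mu_\gen\|_{-\alpha}\leq C(\gen,\alpha)(D_\alpha/D)^n$.
\end{proposition}
\begin{proof}
With $\psi:=\sum_j\psi_j$, equation \eqref{E:psi} gives
\[
 \nu_{k+1}-\nu_k\,=\,D^{-k-1}\sum\nolimits_{|w|=k}dd^c(\psi\circ w).
\]
We have $\|dd^c(\psi\circ w)\|\leq 2D\deg(w)$ and $\|dd^c(\psi\circ w)\|_{-2}\leq C\|\psi\|_\infty$. Also,
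$\sum_{|w|=k}\deg(w)^{1-\alpha/2}=D_\alpha^k$. Lemma~\ref{L:interp} therefore gives
$\|\nu_{k+1}-\nu_k\|_{-\alpha}\leq C(D_\alpha/D)^k$. As $D_\alpha<D$, we may sum over $k\geq n$.
\end{proof}

\section{Essential lemmas}\label{S:lemmas}

The lemmas in this section do not involve semigroups, and $C$ denotes an absolute constant throughout. The first four are needed
for Theorem~\ref{T:uniform}. The last two are needed for part~$(b)$ of Theorem~\ref{T:main}.

\begin{lemma}\label{L:fatou}
A rational map $f$ of degree at least $2$ with $q$ distinct critical values has at most $2q$ non-repelling fixed points,
counted with multiplicity. That is, $\|\Fix(f)-\Rep(f)\|\leq 2q$.
\end{lemma}
\begin{proof}
After a conjugation, $f(\infty)\neq\infty$. Let $k$ be the number to be estimated, and let $m$ be a common multiple of the
multiplicities of the fixed points. Solve $z-f(z)=\tau^m$ near each non-repelling fixed point. This gives non-constant
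holomorphic functions $a_1(\tau),\dots,a_k(\tau)$, defined near $\tau=0$, whose values for small $\tau\neq 0$ are distinct
fixed points of $f+\tau^m$. Their multipliers $\lambda_i(\tau)=f'(a_i(\tau))$ are holomorphic and non-constant, and
$|\lambda_i(0)|\leq 1$. Hence the proportion of the circle $|\tau|=\delta$ on which $|\lambda_i|<1$ tends to $1/2$ or
to $1$ as $\delta\to 0$.

The map $f+\tau^m$ has $q$ critical values, and the basin of each attracting fixed point contains one of them
\cite[\S8]{Mil}. So, for each small $\tau\neq0$, at most $q$ of the numbers $|\lambda_i(\tau)|$ are less than $1$. Averaging over the circle gives
$k/2\leq q$.
\end{proof}

The next two lemmas show that closeness to the identity spreads across regions that contain no critical values.

\begin{lemma}\label{L:spread}
Let $G\subset\cplx$ be a domain, let $K\subset G$ be compact, and let $c,\eta>0$. There exists $\eps_0>0$ with the following
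property. Let $f$ be a non-constant rational map such that $G$ is disjoint from $\CV(f)\cup\{f(\infty)\}$. If
$|f-\id|\leq\eps_0$ on a path in $K$ of Euclidean diameter at least $c$, then $|f-\id|\leq\eta$ on $K$.
\end{lemma}
\begin{proof}
Suppose not. Then there are such maps $f_k$, and paths in $K$ of diameter at least $c$, such that $f_k-\id\to 0$ uniformly on
these paths while $\sup_K|f_k-\id|>\eta$. Call a disc $\Delta\subset G$ \emph{good} if, for large $k$, there are
paths $\beta_k$ in a fixed compact subset of $\Delta$, with diameters bounded away from $0$, such that
$\sup_{\beta_k}|f_k-\id|\to 0$. Pass to a subsequence along which the initial points of the given paths converge. Suitable initial
arcs of these paths then show that a good disc exists.

Let $\Delta$ be good. For large $k$, the connected set $\beta_k$ lies in one component of $f_k^{-1}(\Delta)$. So there is a
univalent branch $g_k:\Delta\to\cplx$ of $f_k^{-1}$ with $g_k\circ f_k=\id$ on $\beta_k$. The paths $f_k(\beta_k)$ stay in a compact subset
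of $\Delta$, their diameters are bounded away from $0$, and $g_k-\id\to 0$ uniformly on them. In particular, $g_k$ is
bounded at two points of this compact set that are a definite distance apart. By Koebe's distortion theorem, $\{g_k\}$ is
locally bounded. Every limit function agrees with $\id$ on a Hausdorff limit of the paths $f_k(\beta_k)$, which is a
non-degenerate continuum in $\Delta$. Hence $g_k\to\id$ locally uniformly on $\Delta$. By Rouch\'e's theorem, the inverse maps
$f_k$ also converge to $\id$ locally uniformly on $\Delta$.

It follows that every disc in $G$ that meets a good disc is good. As $G$ is connected, $f_k\to\id$ locally uniformly on $G$.
This is a contradiction.
\end{proof}

\begin{lemma}\label{L:annulus}
Let $0<r<R$, and let $f$ be a non-constant rational map with no critical value in $A:=\{r/4<|z|<4R\}$. If
$|f(z)-z|\leq|z|/4$ on the circles $|z|=r$ and $|z|=R$, then the same inequality holds for $r\leq|z|\leq R$.
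\end{lemma}
\begin{proof}
Denote the two circles by $C_r$ and $C_R$. Their images lie in $A$ and have winding number $1$ about $0$. Let $W$ be the
component of $f^{-1}(A)$ containing $C_r$. The covering $f:W\to A$ is surjective on fundamental groups, so it is a
biholomorphism. The circle $C_R$ is either contained in $W$ or disjoint from $W$.

Suppose that it is disjoint from $W$. Then $W\subset\Delta(0;R)$. So $W':=W\cap\{|z|>r\}$ is an essential subannulus of
$\{r<|z|<R\}$, and its modulus is at most $(2\pi)^{-1}\log(R/r)$. The Jordan curve $f(C_r)$ is positively oriented, and $f$
preserves orientation. Hence $f(W')$ is the outer component of $A\setminus f(C_r)$. This component contains
$\{5r/4<|z|<4R\}$, whose modulus exceeds $(2\pi)^{-1}\log(R/r)$. This is a contradiction.

Thus $C_r$ and $C_R$ are both essential curves in the annulus $W$, and the region between them lies in $W$. In particular $f$ has no poles in that
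region. Now apply the maximum principle to $(f(z)-z)/z$.
\end{proof}

We also need a Euclidean form of the thick--thin decomposition of a punctured sphere. The number of pieces does not depend on the
positions of the punctures.

\begin{lemma}\label{L:cover}
Let $V\subset\cplx$ consist of $m\geq 1$ points, and let $\rho(z):=\min_{v\in V}|z-v|$. Then $\cplx\setminus V$ is covered by
at most $Cm$ sets, each of which is either
\begin{itemize}[leftmargin=24pt]
 \item[$i)$] a disc $\Delta(x;\rho(x)/8)$ with $x\notin V$; or
 \item[$ii)$] a set $\{z:|z-c|\in I\}$, where $c\in V$, $I$ is a relatively closed interval in $(0,\infty)$, and
 $V\cap\{t/8<|z-c|<8t\}=\varnothing$ for every $t\in I$.
\end{itemize}
\end{lemma}
\begin{proof}
Distances in this proof are Euclidean. We use the familiar farthest-point ordering of $V$: the point $v_1$ is arbitrary, and
$v_l$ is a point of $V$ whose distance $r_l$ from $\{v_1,\dots,v_{l-1}\}$ is maximal. With $r_1:=\infty$, the sequence $(r_l)$ is
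non-increasing. For $l\geq 2$, let
\[
 T_l\,:=\,\{z: |z-v_l|\leq 288\,r_l, \ \rho(z)\geq r_l/16\}.
\]
This set is covered by at most $C$ discs of radius $r_l/128$ with centres in $T_l$, hence by at most $C$ discs of type~$(i)$.

Call a non-empty set $Q\subset V$ a \emph{cluster} if $\di(Q)<\dist(Q,V\setminus Q)$, where the distance to the empty set is
infinite. Two clusters $Q,Q'$ are nested or disjoint. Otherwise, points $x\in Q\cap Q'$, $y\in Q\setminus Q'$ and
$y'\in Q'\setminus Q$ would satisfy $|x-y|<|x-y'|<|x-y|$. So there are at most $2m-1$ clusters. For each cluster choose
$c_Q\in Q$, and put
\[
 A_Q\,:=\,\{z\neq c_Q: 8\,\di(Q)\leq|z-c_Q|\leq\dist(Q,V\setminus Q)/8\}.
\]
This set is empty or of type~$(ii)$.

It remains to show that each $z\in\cplx\setminus V$ lies in some $T_l$ or some $A_Q$. Write $\rho=\rho(z)$, and let $k$ be the
largest index with $r_k>\rho/16$. Every point of $V$ is within $\rho/16$ of $\{v_1,\dots,v_k\}$. Choose $i\leq k$ such that
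$v_i$ is within $\rho/16$ of a point of $V$ nearest to $z$.

Suppose that $|v_j-v_i|\leq 16\rho$ for some $j\leq k$, $j\neq i$. For $l:=\max(i,j)$ we then have $\rho/16<r_l\leq 16\rho$ and
$|z-v_l|\leq 18\rho$. So $z\in T_l$. If there is no such $j$, let $Q:=\{v\in V:|v-v_i|\leq\rho/16\}$. Then
$\di(Q)\leq\rho/8$ and $\dist(Q,V\setminus Q)\geq 15\rho$, so $Q$ is a cluster. Since $\rho\leq|z-c_Q|\leq 9\rho/8$, we have
$z\in A_Q$.
\end{proof}

We turn to fixed points that are repelling at a definite scale.

\begin{definition}\label{D:regular}
Let $f$ be a rational map of degree $d\geq 2$, and let $0<r\leq 1/100$. A fixed point $a$ of $f$ is \emph{$r$-regular} if there
is a holomorphic branch $g:B(a;r)\to B(a;r/2)$ of $f^{-1}$ with $g(a)=a$. We write
\[
 M_f(r)\,:=\,d+1-(\text{the number of $r$-regular fixed points of $f$}).
\]
\end{definition}

\begin{lemma}\label{L:bump}
Let $U$ be a component of $\{u_f<\log(r/8)\}$ that contains an $r$-regular fixed point. Then
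\[
 \int_U\big|u_f-\log(r/8)\big|\,\omega\,\leq\,C\,\omega(U).
\]
\end{lemma}
\begin{proof}
After a rotation, the fixed point is $0$. Then $B(0;r)=\Delta(0;R)$ with $r\leq R\leq 1$, and the branch $g$ maps this disc into
$\Delta(0;R/2)$. By the Schwarz lemma $|g(y)|\leq|y|/2$. Hence
\[
 |y|/4\,\leq\,[y,g(y)]\,=\,\exp u_f(g(y))\,\leq\,3|y|/2 \qquad (|y|<R).
\]
It follows that $g(\Delta(0;r/12))\subset U\subset g(\Delta(0;r/2))$, and that the integrand is at most $\log(r/(2|y|))$ at a point
$g(y)\in U$. By Koebe's theorem, $|g'|$ is comparable to $|g'(0)|$ on $\Delta(0;r/2)$. So the integral is at most
$Cr^2|g'(0)|^2$, while $\omega(U)\geq C^{-1}r^2|g'(0)|^2$.
\end{proof}

To count regular fixed points, we use the area--diameter inequality. Diameters in the rest of this section are chordal.

\begin{result}[Briend--Duval \cite{BD}; see also {\cite[Lemme~3.6]{Dinh}}]\label{R:area}
Every injective holomorphic map $g:\dee\to\pro$ satisfies
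$\di\big(g(\Delta(0;1/2))\big)^2\leq C\,\omega(g(\dee))$.
\end{result}

\noindent This is usually stated for maps whose area is below a fixed threshold. Above that threshold it is trivial.

\begin{lemma}\label{L:count}
Let $f=f_2\circ f_1$ be a composition of rational maps, of degree $d\geq 2$. Let $0<r\leq 1/100$ and
$E:=\bigcup_{v\in\CV(f_2)}B(v;12r)$. Then
\[
 M_f(r)\,\leq\,(f^*\omega)(E)+C\big(\deg(f_1)+rd+r^{-10}\big).
\]
\end{lemma}
\begin{proof}
Let $\{x_i\}$ be a maximal $r$-separated subset of $\pro$. It has at most $Cr^{-2}$ points, and the discs $B_i:=B(x_i;10r)$ have
bounded overlap. Take a smooth partition of unity $\{\chi_i\}$ such that $\chi_i$ is supported in $B(x_i;2r)$ and
$\|\chi_i\|_{\smoo^k}\leq Cr^{-k}$ for $k=1,2$. Call $i$ \emph{admissible} if $B_i\cap\CV(f_2)=\varnothing$. Outside $E$, the $\chi_i$ with admissible $i$
add up to $1$.

For admissible $i$, let $b_i$ be the number of critical points of $f$ in $f^{-1}(B_i)$, counted with multiplicity. These are
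critical points of $f_1$, with the same multiplicities, so $\sum b_i\leq C\deg(f_1)$. By the Riemann--Hurwitz formula, a component
of $f^{-1}(B_i)$ on which $f$ has degree $k\geq 2$ contains at least $k-1\geq k/2$ critical points. Hence $f^{-1}$ has at least
$d-2b_i$ univalent branches on $B_i$, and their images are disjoint. Call such a branch $g$ \emph{small} if
$\di\big(g(B(x_i;5r))\big)\leq r^4$. By Result~\ref{R:area}, at most $Cr^{-8}$ of these branches are not small.

By Fubini's theorem,
\[
 \int\big|\langle f^*\delta_y-f^*\omega,\chi_i\rangle\big|\,\omega(y)
 \,=\,\int\Big|\int\log\,[f(\cdot),y]\,dd^c\chi_i\Big|\,\omega(y)\,\leq\,Cr^{-2}.
\]
So there is a point $y\in B(x_i;r)$ with $\langle f^*\delta_y,\chi_i\rangle\geq\langle f^*\omega,\chi_i\rangle-Cr^{-4}$.

Let $g$ be a small branch with $\chi_i(g(y))>0$. It maps $B(x_i;5r)$ into $B(x_i;3r)$, so it has a fixed point $a$ there,
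and $[a,g(y)]\leq r^4$. This point is $r$-regular, and $\chi_i(a)\geq\chi_i(g(y))-Cr^3$. Different branches give different
points $a$. Therefore
\[
 \sum_{a\ r\text{-regular}}\chi_i(a)\,\geq\,\langle f^*\omega,\chi_i\rangle-2b_i-Cr^{-8}-Cr^3d.
\]
Summing over the admissible $i$ proves the lemma.
\end{proof}

\section{The proof of Theorem~\ref{T:uniform}}\label{S:uniform}

By \eqref{E:PL} and Lemma~\ref{L:fatou}, it suffices to show that
\begin{equation}\label{E:goal}
 \|\sigma_f\|_{-2}\,\leq\,Cq.
\end{equation}
We shall construct a function $p$, supported where $f$ is close to the identity, such that
\begin{equation}\label{E:split}
 \|dd^cp\|\,\leq\,Cq \qquad\text{and}\qquad \|u_f-p\|_{L^1}\,\leq\,Cq.
\end{equation}
Since $\sigma_f=dd^cp+dd^c(u_f-p)$, this implies \eqref{E:goal}. All constants in this section are absolute.

\begin{proof}[The proof of Theorem~\ref{T:uniform}]
We proceed in four steps.
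\smallskip

\noindent\textbf{Step 1.} \emph{Normalisation, and the definition of $p$.}
\smallskip

Conjugating by a rotation, we may assume that $f(\infty)\neq\infty$. Let
$V_0:=(\CV(f)\cap\cplx)\cup\{f(\infty),0\}$. For small $t\neq 0$ and $v\in V_0$ we have $f(v+t)\neq v$, so the map $f+t$ fixes no point of
$V_0+t$. Also, $\sigma_{f+t}\to\sigma_f$ weakly as $t\to 0$, so it is enough to prove \eqref{E:goal} for the maps $f+t$. We may
thus assume that there is a set $V\subset\cplx$, with at most $q+2$ points, such that:
\begin{itemize}[leftmargin=20pt]
 \item $V$ contains $f(\infty)$, all finite critical values of $f$, and a point of $\dee$;
 \item $V$ contains no fixed point of $f$.
\end{itemize}
Write $\rho(z):=\min_{v\in V}|z-v|$ and $F(z):=f(z)-z$. The function $\rho$ is $1$-Lipschitz, and $\rho(z)\leq 1+|z|$.

Fix an absolute constant $\eps\in(0,1/32]$ such that $\eps_0=3\eps$ works in Lemma~\ref{L:spread}, with $c=1/400$ and
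$\eta=1/8$, for both of the pairs
\begin{equation}\label{E:pairs}
 (G,K)=\big(\dee,\ \{|z|\leq\tfrac12\}\big), \qquad
 (G,K)=\big(\{\tfrac18<|z|<8\},\ \{\tfrac12\leq|z|\leq 2\}\big).
\end{equation}
On $\cplx\setminus V$, define
\[
 h\,:=\,\log\frac{|F|}{\eps\rho}, \qquad \Omega\,:=\,\{h<0\}, \qquad Z\,:=\,\{|F|<\rho\}.
\]
The quotient $|F|/\rho$ tends to $\infty$ at each point of $V$, and to $1$ at $\infty$. So $\overline{\Omega}$ is a compact subset
of the open set $Z$, and $h=0$ on $\partial\Omega$. The function $-\log\rho=\max_{v\in V}(-\log|z-v|)$ is subharmonic off $V$.
Hence $h$ is subharmonic on $Z$.

Call a component of $\Omega$ \emph{large} if it contains a disc of the form $\Delta(x;\rho(x)/64)$ with $x\notin V$. Let $\Omega_0$ be the union of the
large components, let $X:=\overline{\Omega}_0$, and define
\[
 p:=h \ \text{ on } \Omega_0, \qquad p:=0 \ \text{ on } \pro\setminus\Omega_0.
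\]
Since $\partial\Omega_0\subset\partial\Omega$, the function $p:\pro\to[-\infty,0]$ is continuous. It is also integrable.
\medskip

\noindent\textbf{Step 2.} \emph{Comparison of $p$ with a bounded subharmonic function.}
\smallskip

The function $s:=\max(h,0)$ is subharmonic on $Z$, and $0\leq s\leq\log(1/\eps)$ there. We claim that $p+s$ is subharmonic on $Z$
too. It equals $h$ on $\Omega_0$ and equals $s$ on $Z\setminus X$. Moreover $p+s\geq h$ on $Z$, with equality on
$\partial\Omega_0$. So the sub-mean-value inequality also holds at the points of $\partial\Omega_0$, which proves the claim.

Thus $dd^cp$ is a signed measure supported in $X$, and $dd^cp\geq-(dd^cs)|_X$. By subsection~\ref{SS:pot},
\begin{equation}\label{E:flux}
 \|dd^cp\|\,\leq\,2\,(dd^cs)(X).
\end{equation}
For every smooth $\chi\geq 0$ with compact support in $Z$, we also have
\begin{equation}\label{E:cutoff}
 \int\chi\,dd^cs\,=\,\int s\,dd^c\chi\,\leq\,\log(1/\eps)\,\|dd^c\chi\|.
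\end{equation}
\smallskip

\noindent\textbf{Step 3.} \emph{The bound on $\|dd^cp\|$.}
\smallskip

\noindent\textbf{Claim.} For every $z\in X$ there is a path in $\Delta(z;\rho(z)/50)$, of diameter at least $\rho(z)/200$, on
which $|F|\leq 2\eps\rho(z)$.
\smallskip

Let $z'\in\Omega_0$. The component $U$ of $\Omega$ containing $z'$ contains a disc $\Delta(x;\rho(x)/64)$. If $U$ were contained in
$\Delta':=\Delta(z';\rho(z')/100)$, we would have $\rho(x)\geq 0.99\rho(z')$, and the former disc would have a larger radius than $\Delta'$. This is impossible. So
there is a path in $U\cap\overline{\Delta'}$ from $z'$ to $\partial\Delta'$. On this path $|F|<\eps\rho$. Taking $z'$ sufficiently close
to $z$ proves the Claim.
\smallskip

Cover $\cplx\setminus V$ by at most $Cq$ sets as in Lemma~\ref{L:cover}. We shall show that $(dd^cs)(X\cap Y)\leq C$ for each of
these sets $Y$. We may assume that $Y$ meets $X$. Fix a smooth non-increasing function $\theta$ that equals $1$ on $[0,1]$ and $0$
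on $[2,\infty)$. Note that the mass of $dd^c\big(\theta(|z|/t)\big)$ does not depend on $t>0$. Note also that $h$ is unaffected by a simultaneous affine change of coordinate for $f$ and $V$.
\smallskip

\noindent\emph{Case 1.} $Y=\Delta(x;\rho(x)/8)$.

Choose an affine coordinate in which $x=0$ and $\rho(x)=1$. A point $z\in X\cap Y$ has $7/8\leq\rho(z)\leq 9/8$. The Claim gives
a path in $\{|z|\leq 1/2\}$, of diameter at least $1/400$, on which $|F|\leq 3\eps$. By Lemma~\ref{L:spread},
$|F|\leq 1/8<\rho$ on $\{|z|\leq 1/2\}$. So this closed disc lies in $Z$. Now \eqref{E:cutoff}, with $\chi(z)=\theta(4|z|)$,
gives $(dd^cs)(Y)\leq C$.
\smallskip

\noindent\emph{Case 2.} $Y=\{z:|z-c|\in I\}$.

Translate so that $c=0$. By the property of $I$ in Lemma~\ref{L:cover},
\begin{equation}\label{E:rho}
 3|z|/4\,\leq\,\rho(z)\,\leq\,|z| \qquad\text{whenever } t\in I \text{ and } t/2\leq|z|\leq 2t.
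\end{equation}
Let $r$ and $R$ be the least and greatest values of $|z|$ on the compact set $X\cap Y$. Let $t\in\{r,R\}$. The Claim, applied at
a point of $X$ of modulus $t$, gives a path in $\{t/2\leq|z|\leq 2t\}$, of diameter at least $t/400$, on which
$|F|\leq 2\eps t$. Rescale by $t$ and apply Lemma~\ref{L:spread} with the second pair in \eqref{E:pairs}. We get
\[
 |F(z)|\,\leq\,t/8\,\leq\,|z|/4 \qquad\text{for } t/2\leq|z|\leq 2t.
\]
As $[r,R]\subset I$, the set $V$ is disjoint from $\{r/8<|z|<8R\}$. If $r<R$, Lemma~\ref{L:annulus} therefore applies. In either case, $|F(z)|\leq|z|/4$ on
the whole annulus $\{r/2\leq|z|\leq 2R\}$. By \eqref{E:rho}, this annulus lies in $Z$. The function
\[
 \chi(z)\,:=\,\theta(|z|/R)-\theta(2|z|/r)
\]
is non-negative, is supported in this annulus, and equals $1$ on $X\cap Y$. It satisfies $\|dd^c\chi\|\leq C$, however large
$R/r$ may be. So \eqref{E:cutoff} gives $(dd^cs)(X\cap Y)\leq C$.
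\smallskip

Summing over $Y$ and using \eqref{E:flux}, we obtain the first inequality in \eqref{E:split}.
\medskip

\noindent\textbf{Step 4.} \emph{The bound on $\|u_f-p\|_{L^1}$.}
\smallskip

We first show that
\begin{equation}\label{E:small}
 \int_{\Omega\setminus\Omega_0}|h|\,\omega\,\leq\,C.
\end{equation}
Let $x\in\Omega\setminus\Omega_0$, and write $\rho_0:=\rho(x)$ and $\lambda:=f'(x)$. The disc $\Delta(f(x);\rho_0/4)$ is disjoint from $V$. So
it carries a univalent branch of $f^{-1}$, with values in $\cplx$, that sends $f(x)$ to $x$. By Koebe's one-quarter theorem, the image of this
branch contains $\Delta(x;r_x)$, where
\[
 r_x\,:=\,\frac{\rho_0}{16\max(1,|\lambda|)}.
\]
On $\Delta(x;r_x)$, therefore, $F$ is holomorphic and $|F|\leq\rho_0/4+\eps\rho_0+r_x<\rho_0$.

Suppose that $|F|<\eps\rho_0/2$ throughout $\Delta(x;r_x/2)$. Cauchy's estimate then gives
\[
 |\lambda-1|\,\leq\,\eps\rho_0/r_x\,\leq\,\max(1,|\lambda|)/2,
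\]
so $|\lambda|\leq 2$ and $r_x/2\geq\rho_0/64$. Hence $\Delta(x;\rho_0/64)\subset\Omega$, which contradicts $x\notin\Omega_0$.

Thus the subharmonic function $\log(|F|/\rho_0)$ is negative on $\Delta(x;r_x)$, and is at least $\log(\eps/2)$ at some point of
$\Delta(x;r_x/2)$. Move that point to the centre by an automorphism of $\Delta(x;r_x)$; its Jacobian lies between $1/9$ and $9$. The
sub-mean-value inequality then shows that the Euclidean average of $\big|\log(|F|/\rho_0)\big|$ over $\Delta(x;r_x)$ is at most $C$. Since
$r_x\leq\rho_0/16\leq(1+|x|)/16$, both $\rho$ and the density of $\omega$ vary by a bounded factor on this disc. Therefore
\[
 \int_{\Delta(x;\,r_x)}|h|\,\omega\,\leq\,C\,\omega\big(\Delta(x;r_x/5)\big).
\]
The radii $r_x$ are bounded. By Vitali's covering lemma, there are pairwise disjoint discs $\Delta(x_i;r_{x_i}/5)$ such that the discs
$\Delta(x_i;r_{x_i})$ cover $\Omega\setminus\Omega_0$. As $\omega(\pro)=1$, this proves \eqref{E:small}.

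Now let
\[
 b(z)\,:=\,\log\frac{2(1+|z|)^2}{\eps\rho(z)}\,\geq\,0.
\]
On $\cplx\setminus(V\cup\Omega)$ we have $|F|\geq\eps\rho$. Away from the poles of $f$, this gives
\[
 [f(z),z]\,\geq\,\frac{|F|}{(1+|z|)(1+|z|+|F|)}\,\geq\,\frac{\eps\rho}{2(1+|z|)^2},
\]
so that $-b\leq u_f\leq 0$. On $\Omega$ we have $1+|f(z)|\leq 2(1+|z|)$, so that
\[
 -b\,\leq\,u_f-h\,=\,\log\frac{\eps\rho}{\sqrt{1+|z|^2}\sqrt{1+|f(z)|^2}}\,\leq\,0.
\]
Hence $|u_f-p|\leq b+\mathbf{1}_{\Omega\setminus\Omega_0}|h|$ almost everywhere. Finally,
\[
 \int b\,\omega\,\leq\,C+\sum_{v\in V}\int\log^+\frac{1}{|z-v|}\,\omega(z)\,\leq\,Cq.
\]
With \eqref{E:small}, this gives the second inequality in \eqref{E:split}.
\end{proof}

\section{The proof of Theorem~\ref{T:main}}\label{S:main}

Part~$(a)$ will follow by summing Theorem~\ref{T:uniform} over all words. Interpolating word by word would give part~$(b)$ with an extra
factor $n^{\alpha/2}$. The following proposition allows us to remove that factor. Throughout this section,
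\[
 \gamma\,:=\,1-\alpha/2, \qquad r_k\,:=\,e^{-k}/100.
\]
For a rational map $f$ of degree at least $2$, write $M_{f,0}:=\deg(f)+1$, and $M_{f,k}:=M_f(r_k)$ for $k\geq 1$.

\begin{proposition}\label{P:levels}
Let $f$ be a rational map of degree at least $2$ with $q$ distinct critical values. Let $0<\alpha<2$. For every integer $K\geq 1$,
\[
 \|\sigma_f\|_{-\alpha}\,\leq\,C(\alpha)\Big(\sum_{k=0}^{K}M_{f,k}^{\gamma}+(q+K)\,M_{f,K}^{\gamma}\Big).
\]
\end{proposition}
\begin{proof}
Put $t_0:=0$ and $v_0:=u_f$. For $k\geq 1$, let $t_k:=\log(8/r_k)$, and let $W_k$ be the union of those components of
$\{u_f<-t_k\}$ that contain no $r_k$-regular fixed point. Define
\[
 v_k:=u_f+t_k \ \text{ on } W_k, \qquad v_k:=0 \ \text{ on } \pro\setminus W_k.
\]
This is a continuous function with values in $[-\infty,0]$. By \eqref{E:PL}, it is superharmonic on $W_k$ away from the fixed points.
At each point outside $W_k$ it takes its maximum value $0$, so the super-mean-value inequality holds there too. Near a fixed point in $W_k$, we have $dd^cv_k=\sigma_f$. Hence
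$dd^cv_k\leq\Fix(f)|_{W_k}$, and so
\begin{equation}\label{E:massk}
 \|dd^cv_k\|\,\leq\,2M_{f,k}.
\end{equation}
By \eqref{E:PL}, this also holds for $k=0$.

Summing Lemma~\ref{L:bump} over the components that were left out of $W_k$, we get
$\|v_k-\min(u_f+t_k,0)\|_{L^1}\leq C$. For $k=0$ this difference vanishes. Since $t_{k+1}-t_k$ is bounded, it follows that
$\|v_k-v_{k+1}\|_{L^1}\leq C$ for all $k\geq 0$. Together with \eqref{E:goal}, this gives
\begin{equation}\label{E:weakk}
 \|dd^c(v_k-v_{k+1})\|_{-2}\,\leq\,C, \qquad \|dd^cv_K\|_{-2}\,\leq\,C(q+K).
\end{equation}
Now write
\[
 \sigma_f\,=\,\sum_{k=0}^{K-1}dd^c(v_k-v_{k+1})+dd^cv_K,
\]
and apply Lemma~\ref{L:interp} to each term, using \eqref{E:massk} and \eqref{E:weakk}.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:main}]
Constants may now depend on $\gen$ and $\alpha$.
\smallskip

\noindent\textbf{Step 1.} \emph{The proof of part~$(a)$.}
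\smallskip

For non-constant rational maps, $\CV(f_2\circ f_1)=\CV(f_2)\cup f_2(\CV(f_1))$. Hence a word of length $n$ has at most $\kappa n$
critical values, where $\kappa:=2\max_jd_j$. If $\deg(w)=1$, then $\|\Rep(w)-w^*\omega\|\leq 2$. If $\deg(w)\geq 2$, then
Lemma~\ref{L:fatou} gives $\|\Rep(w)-w^*\omega-\sigma_w\|\leq 2\kappa n+1$. Let $\sum'_w$ denote the sum over the words of length
$n$ and degree at least $2$. By Proposition~\ref{P:nu}, for $0<\alpha\leq 2$,
\begin{equation}\label{E:reduce}
 D^n\,\|\mu_n-\mu_\gen\|_{-\alpha}\,\leq\,CD_\alpha^n+CnN^n+\sum\nolimits'_w\|\sigma_w\|_{-\alpha}.
\end{equation}
For $\alpha=2$ we have $D_2=N$, and $\|\sigma_w\|_{-2}\leq Cn$ by \eqref{E:goal}. This proves~$(a)$.
\medskip

\noindent\textbf{Step 2.} \emph{Most fixed points are regular.}
\smallskip

Let $0<\alpha<2$. Then $0<\gamma<1$ and $\vartheta:=N/D_\alpha<1$. Put $K:=\lceil\sqrt n\,\rceil\leq n$. We shall show that there is
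a constant $\beta>0$ such that
\begin{equation}\label{E:irregular}
 \sum\nolimits'_wM_{w,k}^{\gamma}\,\leq\,Ce^{-\beta k}D_\alpha^n \qquad (0\leq k\leq K).
\end{equation}
The case $k=0$ is clear, so let $k\geq 1$.

For $w=g_{j_n}\circ\dots\circ g_{j_1}$, write $w_i:=g_{j_i}\circ\dots\circ g_{j_1}$ and $w_0:=\id$. Fix $L\geq e$ such that
$g_j^*\omega\leq L\omega$ for all $j$, and let $l:=\lfloor k/\log L\rfloor\leq n$. By \eqref{E:psi},
\[
 \frac{w^*\omega}{\deg(w)}\,=\,\frac{w_l^*\omega}{\deg(w_l)}
 +\sum_{i=l}^{n-1}\frac{dd^c(\psi_{j_{i+1}}\circ w_i)}{\deg(w_{i+1})}.
\]
Given $x\in\pro$, take a smooth $\chi$ with $0\leq\chi\leq 1$ that equals $1$ on $B(x;12r_k)$, is supported in $B(x;24r_k)$, and
has $\|dd^c\chi\|\leq C$. Pair the last identity with $\chi$. Since $w_l^*\omega\leq L^l\omega\leq e^k\omega$, we get
\[
 (w^*\omega)\big(B(x;12r_k)\big)\,\leq\,C\Big(e^{-k}\deg(w)+\sum_{i=l}^{n-1}\frac{\deg(w)}{\deg(w_i)}\Big).
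\]
Apply Lemma~\ref{L:count} with $f_1=w_{n-k}$. Then $f_2$ is a word of length $k$, so it has at most $\kappa k$ critical values. Thus
\begin{equation}\label{E:Mwk}
 M_{w,k}\,\leq\,C\Big(\deg(w_{n-k})+ke^{-k}\deg(w)+k\sum_{i=l}^{n-1}\frac{\deg(w)}{\deg(w_i)}+e^{10k}\Big).
\end{equation}
Because the degree is multiplicative,
\[
 \sum_{|w|=n}\deg(w_{n-k})^\gamma\,=\,\vartheta^kD_\alpha^n, \qquad
 \sum_{|w|=n}\Big(\frac{\deg(w)}{\deg(w_i)}\Big)^{\gamma}\,=\,\vartheta^iD_\alpha^n.
\]
Raise \eqref{E:Mwk} to the power $\gamma$, use the subadditivity of $t\mapsto t^\gamma$, and sum over $w$. This gives
\[
 \sum\nolimits'_wM_{w,k}^{\gamma}\,\leq\,CD_\alpha^n\big(\vartheta^k+ke^{-\gamma k}+k\vartheta^{l}+e^{10k}\vartheta^n\big).
\]
The first three terms in the bracket decay exponentially in $k$. The fourth is at most $Ce^{-k}$, because
$e^{11K}\vartheta^n$ is bounded. This proves \eqref{E:irregular}.
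\medskip

\noindent\textbf{Step 3.} \emph{The proof of part~$(b)$.}
\smallskip

Apply Proposition~\ref{P:levels} to each word of degree at least $2$, noting that $q+K\leq(\kappa+1)n$. By \eqref{E:irregular},
\[
 \sum\nolimits'_w\|\sigma_w\|_{-\alpha}\,\leq\,CD_\alpha^n\Big(\sum_{k\geq 0}e^{-\beta k}+ne^{-\beta\sqrt n}\Big)
 \,\leq\,CD_\alpha^n.
\]
Also $nN^n=n\vartheta^nD_\alpha^n\leq CD_\alpha^n$. So~$(b)$ follows from \eqref{E:reduce}.
\medskip

\noindent\textbf{Step 4.} \emph{The sharpness of part~$(a)$.}
\smallskip

Increasing $\delta_n$ only strengthens \eqref{E:sharp}, so we may assume that $\delta_n\geq 1/n$. We define an irrational number
$\xi=[0;a_1,a_2,\dots]$, with convergent denominators $Q_k$, by induction. Set $a_{k+1}=1$ except along a sequence
$k_1<k_2<\cdots$, where $k_i$ is taken so large that $n_i:=Q_{k_i}$ satisfies $\sqrt{\delta_{n_i}}\leq 2^{-i}$. At these indices, set
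$a_{k_i+1}:=\lceil\exp(n_i\sqrt{\delta_{n_i}})\rceil$. Then
\[
 \sum_k\frac{\log Q_{k+1}}{Q_k}\,\leq\,\sum_k\frac{\log(3Q_k)}{Q_k}+\sum_i2^{-i}\,<\,\infty.
\]
By Brjuno's theorem \cite{Brj} (see also \cite[\S11]{Mil}), the convergence of this series implies that every holomorphic germ with
multiplier $\lambda:=e^{2\pi\sqrt{-1}\,\xi}$ is linearisable. Moreover,
\begin{equation}\label{E:liouville}
 |\lambda^{n_i}-1|\,\leq\,2\pi/Q_{k_i+1}\,\leq\,2\pi\exp\big(-n_i\sqrt{\delta_{n_i}}\,\big).
\end{equation}

Let $f(z):=\lambda z(1+z^N)$ and $d:=N+1$. Let $\zeta$ be a primitive $N$-th root of unity, and put $g_j:=\zeta^jf$ for
$1\leq j\leq N$. Then $N/D=1/d$. Since $f(\zeta z)=\zeta f(z)$, the words of length $n$ are the maps
$P_{n,k}:=\zeta^kf^{\circ n}$, $0\leq k<N$, and each occurs $N^{n-1}$ times. As $P_{n,k}^*\omega=(f^{\circ n})^*\omega$, the measure
$\mu_\gen$ is the equilibrium measure of $f$. That is, it equals $dd^cG$ on $\cplx$, where
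$G:=\lim_n d^{-n}\log^+|f^{\circ n}|$.

The $N$-th iterate of $P_{n,k}$ is $f^{\circ nN}$. The map $f$ has finitely many non-repelling periodic points, and the multiplicity
of each as a fixed point of $f^{\circ m}$ is bounded independently of $m$ \cite[\S\S10, 13]{Mil}. Hence
$\|\Fix(P_{n,k})-\Rep(P_{n,k})\|\leq C$. Put
\[
 U_{n,k}(z)\,:=\,\log|P_{n,k}(z)-z|-d^nG(z).
\]
On a fixed neighbourhood $B_\infty$ of $\infty$, we have $|f^{\circ n}(z)|\geq 2|z|$ and
$d^nG=G\circ f^{\circ n}=\log|f^{\circ n}|+O(1)$. So $|U_{n,k}|\leq C$ there, and $U_{n,k}$ extends harmonically across $\infty$. It follows that
\[
 \big\|\Rep(P_{n,k})-d^n\mu_\gen-dd^cU_{n,k}\big\|\,\leq\,C.
\]
On a small disc $B_0$ about $0$, linearisation gives $G=0$ and $|f^{\circ n}(z)-z|\leq C|\lambda^n-1|$. So on $B_0$ we have
$U_{n,k}\leq C$ for all $k$, and $U_{n,0}\leq\log|\lambda^n-1|+C$.

Choose smooth probability measures $\eta_0$ and $\eta_\infty$ supported in $B_0$ and $B_\infty$ respectively. Let $\varphi$ be a smooth
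function with $dd^c\varphi=\eta_\infty-\eta_0$. Then
\[
 d^n\langle\mu_n-\mu_\gen,\varphi\rangle\,\geq\,\frac1N\sum_{k=0}^{N-1}\int U_{n,k}\,d(\eta_\infty-\eta_0)-C
 \,\geq\,\frac1N\log\frac{1}{|\lambda^n-1|}-C.
\]
By \eqref{E:liouville}, and since $n\delta_n\geq 1$, the quotient in \eqref{E:sharp} is at least
$N^{-1}\delta_{n}^{-1/2}-C$ when $n=n_i$. This proves \eqref{E:sharp}.
\medskip

\noindent\textbf{Step 5.} \emph{The sharpness of part~$(b)$.}
\smallskip

Let $\gen=\{f\}$, where $f$ is a Latt\`es map of degree $d$. Then $(D_\alpha/D)^n=d^{-n\alpha/2}$. The measure $\mu_\gen$ is the
image of the Haar measure of a complex torus under a finite holomorphic map. So it has a density that is bounded away from $0$ on some square in $\cplx$.
Divide this square into $m^2$ equal squares, where $m:=\lceil\sqrt{2(d^n+1)}\,\rceil$. The support of $\mu_n$ has at most $d^n+1$
points, so it misses the interiors of at least half of the small squares. In each of these, place a rescaled copy, of height
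$m^{-\alpha}$, of a fixed non-negative smooth bump function. The sum $\varphi$ of these bumps satisfies $\|\varphi\|_{\smoo^\alpha}\leq C$,
$\langle\mu_n,\varphi\rangle=0$ and $\langle\mu_\gen,\varphi\rangle\geq C^{-1}m^{-\alpha}$. Hence
$\|\mu_n-\mu_\gen\|_{-\alpha}\geq c\,d^{-n\alpha/2}$ for some $c>0$.
\end{proof}

\end{document}
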